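\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\h}{{\boldsymbol h}}
\newcommand{\s}{{\boldsymbol s}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Asymptotically Optimal Codes for Block Deletion and Adjacent Block Transposition Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
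We construct codes of length $n$ that correct one block deletion together with one transposition of adjacent blocks, for blocks of bounded length, using $2\log n+O(\sqrt{\log n\log\log n})$ bits of redundancy. The leading coefficient $2$ is optimal, and the best coefficient previously known was $3$. The codes work over any fixed alphabet and may be decoded in polynomial time. They also determine the leading term of the optimal redundancy for one deletion and one substitution. We further show that one deletion and $\ell$ adjacent transpositions can be corrected with $2\ell\log n+O(\sqrt{\log n})$ redundant bits, and that one block of at most $b$ deletions can be corrected with $\log n+b+O(\log b)$ redundant bits, uniformly in $b$.
\end{abstract}

\section{Introduction}

The Damerau distance counts transpositions of adjacent symbols along with deletions, insertions and substitutions. Coding for this distance was initiated by Gabrys, Yaakobi and Milenkovic~\cite{GYM}, who observed that a broken DNA strand may lose a fragment or reattach with two fragments exchanged. Their work culminates in a binary code that corrects one block deletion \emph{and} one adjacent block transposition, where the blocks have a common length of at most $b$. For fixed $b$, its redundancy is $(\lceil\log b\rceil+8)\log n+O(\log\log n)$. Ye and Ge~\cite{YGbound} proved that $2\log n-O(1)$ bits are necessary, even for blocks of length one.

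The best upper bound known to us follows from a recent theorem of En Gad~\cite{EnGad}, by which $t\geq2$ replacements of bounded substrings can be corrected with $(2t-1)\log n+O(\log\log n)$ redundant bits. This gives the coefficient $3$ for the problem at hand, through a probabilistic argument. Explicit codes for $t$ symbol errors have reached the coefficient $2t$~\cite{Bui,GSY,XC}. The gap between $2$ and $3$ has also remained open for one deletion and one substitution, a model studied in~\cite{Smagloy}.

Two other problems are treated in~\cite{GYM}. For one deletion and $\ell$ adjacent transpositions, the redundancy given there is $(2\ell+1)\log n+O(1)$, and $2\log n+O(1)$ when $\ell=1$. The results of~\cite{WVT} and~\cite{EnGad} also yield the coefficient $2\ell+1$. For one block of at most $b$ deletions, the leading term $\lceil\log b\rceil\log n$ of~\cite{GYM} was lowered to $\log n$ by Lenz and Polyanskii~\cite{LP}. Ye and Ge~\cite{YGburst} recently obtained $\log n+O_b(1)$ for each fixed $b$. The lower bound is $\log(n-2b+1)+b-1$~\cite{Schoeny}, so what remains in this problem is the dependence on $b$.

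Our main contribution is a code for a block deletion and an adjacent block transposition with redundancy
$$2\log n+O\big(\sqrt{\log n\log\log n}\big),$$
which matches the lower bound in its leading term. The deletion may be replaced by any bounded substring edit that changes the length of the word, and the transposition by any bounded substring edit that does not. The principal new ingredient is a constraint of only $(1+o(1))\log n$ bits that approximately locates the first error regardless of the second. We also advance the other two problems. We lower the coefficient $2\ell+1$ to $2\ell$ for all $\ell\geq2$, and we determine the optimal redundancy for a block of at most $b$ deletions to within $O(\log b)$ bits.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:convex} describes a constraint shared by two of the constructions. Sections~\ref{sec:TD} and~\ref{sec:burst} deal with multiple transpositions and with a single block deletion, respectively. The main result is proved in Section~\ref{sec:main}, which does not depend on these two sections.

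\section{Notation and Terminology}\label{sec:not}

Let $\Sigma=\{0,\ldots,q-1\}$, $q\geq2$, and $[n]=\{1,\ldots,n\}$. Logarithms are binary, and the redundancy of $\cC\subseteq\Sigma^n$ is $\log(q^n/|\cC|)$. Intervals consist of integers, and the length of an interval is its cardinality. We extend every word $\x$ by zeros in both directions, so that the substring $\x_I$ is defined for every interval $I$.

\begin{definition}
A \textbf{$b$-edit} replaces a substring $\bu$ by a word $\bv$, where $0\leq|\bu|,|\bv|\leq b$. It is \textbf{neutral} if $|\bu|=|\bv|$ and \textbf{shifting} otherwise. The set $\cB_{S\land N,b}(\x)$ comprises all words obtained from $\x$ by at most one shifting $b$-edit and at most one neutral $b$-edit. The two edits may occur in either order and may overlap.
\end{definition}

A block deletion is a shifting edit, while an exchange of two adjacent blocks of length at most $b$ is a neutral $2b$-edit. Hence $\cB_{S\land N,2b}(\x)$ contains the error ball $\cB_{BT\land D,b}(\x)$ of~\cite{GYM}.

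\begin{example}
Exchanging the first two blocks of length two in $\x=110010111$ gives $001110111$. Deleting the sixth and seventh symbols then gives $0011111\in\cB_{S\land N,4}(\x)$.
\end{example}

Each of our codes consists of the words in some set $X\subseteq\Sigma^n$, with $|X|\geq q^n/2$, on which certain functions, called \emph{syndromes}, take prescribed values. A syndrome \emph{costs} $k$ bits if it has at most $2^k$ values. By averaging, some choice of the values gives a code whose redundancy exceeds the total cost by at most one.

We will use the following form of syndrome compression~\cite{SGB}.

\begin{claim}\label{cl:color}
Consider a graph of maximum degree at most $\Delta$ whose vertices carry integer labels in $[0,2^k)$, with adjacent vertices labeled differently. It has a proper coloring from a fixed palette of $(k\Delta+2)^{O(1)}$ colors in which the color of a vertex depends only on its label and on those of its neighbors.
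\end{claim}
\begin{IEEEproof}
Give a vertex with label $u$ the color $(P,u\bmod P)$, where $P$ is the least prime that divides $u-u'$ for no neighboring label $u'$. This coloring is proper. At most $k\Delta$ primes are excluded, so $P=O((k\Delta+1)^2)$.
\end{IEEEproof}

\section{A Convexity Constraint}\label{sec:convex}

An integer vector with entries $1,-2,1$ at three equally spaced positions escapes both the sum $\sum_je_j$ and the Varshamov--Tenengolts (VT) sum $\sum_jje_j$. The next lemma detects such vectors at an additional cost of $o(\log n)$ bits, unless the positions are close together. It adapts the digit construction of Behrend~\cite{Behrend} to errors that occupy short intervals. A second-order term of the same kind appears in Yekhanin's recent codes for two substitutions~\cite{Yek}.

\begin{lemma}\label{lem:convex}
Let $r,g\geq1$ and $2\leq H\leq n$ be integers. There is an additive syndrome $\Phi=\Phi_{r,g,H}$ on $\Z^n$, of cost $\log n+O(r\sqrt{\log n\log H})$, such that the following hold whenever $\|\e\|_1\leq H$ and $\Phi(\e)=0$.
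\begin{enumerate}
\item $\sum_je_j=\sum_jje_j=0$.
\item Suppose that $\e=\e^{(1)}+\cdots+\e^{(s)}$ with $s\leq r$, that each $\e^{(i)}$ is supported on an interval $I_i\subseteq[n]$ of length at most $g$, and that the entries of $\e^{(i)}$ have a positive sum for every $i\geq2$. Then $\e$ is supported on an interval of length $(r+1)g$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Set $G=(r+1)g$, $R=2^{\lceil\sqrt{\log n\log H}\rceil}$ and $m=\lfloor\log_Rn\rfloor+1$. For $\sigma\in\{0,g,\ldots,rg\}$, $k\in[0,m]$ and $j\in[n]$, let
$$F_{\sigma,k}(j)=\Big\lfloor\frac{j+\sigma}{GR^k}\Big\rfloor .$$
Since $F_{\sigma,0}(j)\leq n<R^m$, this integer is determined by the vector $\bv_\sigma(j)$ of its $m$ digits in base $R$. These digits are $F_{\sigma,k}(j)-RF_{\sigma,k+1}(j)$ for $0\leq k<m$. Let $\Phi(\e)$ list the residues
$$\sum_je_j\bmod(H+1),\qquad\sum_jje_j\bmod(Hn+1),$$
and, for all $\sigma$ and all $k<m$,
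$$\sum_je_jF_{\sigma,k}(j)\bmod H,\qquad\sum_je_j\|\bv_\sigma(j)\|_2^2\bmod HmR^2 .$$
The cost is as stated.

When $\|\e\|_1\leq H$, the first, second and fourth sums are smaller in absolute value than their moduli. Thus $\Phi(\e)=0$ makes them vanish over the integers, which proves 1). It follows that $\sum_je_j(j+\sigma)/(GR^k)=0$. Taking floors changes this sum by less than $H$, so the third sum vanishes as well. Consequently $\sum_je_j\bv_\sigma(j)=\boldsymbol 0$.

We have $F_{\sigma,0}(j)\neq F_{\sigma,0}(j-1)$ only if $G$ divides $j+\sigma$. In that case $g$ divides $j$, and $j$ determines $\sigma$. Each $I_i$ contains at most one multiple of $g$, so for one of the $r+1$ values of $\sigma$ the function $F_{\sigma,0}$ is constant on every $I_i$. Fix this $\sigma$. Let $\bv_i$ be the value of $\bv_\sigma$ on $I_i$, and let $c_i$ be the sum of the entries of $\e^{(i)}$. The sums $\sum_ic_i$, $\sum_ic_i\bv_i$ and $\sum_ic_i\|\bv_i\|_2^2$ all vanish, and therefore
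$$\sum_{i\geq2}c_i\|\bv_i-\bv_1\|_2^2=0 .$$
As $c_i>0$ for $i\geq2$, all $\bv_i$ coincide. The intervals $I_i$ thus lie in one level set of $F_{\sigma,0}$, which is an interval of length at most $G$.
\end{IEEEproof}

\section{Codes Correcting a Deletion and Multiple Adjacent Transpositions}\label{sec:TD}

In this section $q=2$, $\ell\geq1$ is fixed and $n$ is large. As in~\cite{GYM}, an \emph{$\ell$-TD code} corrects at most $\ell$ adjacent transpositions followed by at most one deletion; it is shown there that the order of the errors is immaterial. We impose power sum constraints on the integer prefix sums $s_j(\x)=x_1+\cdots+x_j$, $j\in[n]$. The saving comes from the fact that the highest power is needed for only one type of error pattern, to which Lemma~\ref{lem:convex} applies. The following claim is standard.

\begin{claim}\label{cl:newton}
Let $P>k$ be a prime, and let $\e\in\Z^n$ be supported on an interval of length at most $P$. If $\|\e\|_1\leq2k$, $\sum_je_j=0$ and $\sum_jj^ie_j\equiv0\bmod P$ for all $i\in[k]$, then $\e=\boldsymbol0$.
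\end{claim}
\begin{IEEEproof}
The positive and negative parts of $\e$ describe two disjoint multisets of positions of the same size, which is at most $k$. By Newton's identities they coincide modulo $P$. Distinct positions in the support are distinct modulo $P$, so both multisets are empty.
\end{IEEEproof}

Let $\rho=\lceil\log n\rceil+1$ and $g=2\ell(2\ell+1)(\rho+1)$. Let $P$ and $P'$ be the least primes exceeding $n+2\ell$ and $(2\ell+2)g$, respectively. The code $\cC_{TD}(n,\ell)$ consists of the words with no run longer than $\rho$ and with prescribed values of
\begin{align*}
&\textstyle\sum_jx_j\bmod2,\qquad\Phi_{2\ell+1,g,4\ell}(\s(\x)),\\
&\textstyle\sum_jj^is_j(\x)\bmod P\quad\text{for }i\in\{0\}\cup[2,2\ell-1],\\
&\textstyle\sum_jj^is_j(\x)\bmod P'\quad\text{for }i\in[2\ell].
\end{align*}

\begin{theorem}
The code $\cC_{TD}(n,\ell)$ is an $\ell$-TD code.
\end{theorem}
\begin{IEEEproof}
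Suppose that codewords $\x,\x'$ become $\bu,\bu'$ after the transpositions and that both then lead to $\y$. Let $\e=\s(\x)-\s(\x')$ and $\f=\s(\bu)-\s(\bu')$. A transposition alters at most one prefix sum, by $\pm1$, so $\e=\f+\h$ with $\|\h\|_1\leq2\ell$.

If $|\y|=n$, then $\f=\boldsymbol0$. Otherwise the parity constraint shows that the same symbol $c$ was deleted from $\bu$ and $\bu'$, say at positions $p\leq p'$, respectively. Then $f_j=c-u'_j$ for $j\in[p,p')$, and $f_j=0$ elsewhere. In both cases the nonzero entries of $\f$ have a common sign. Since $|\sum_je_j|\leq n+2\ell<P$, we have $\sum_je_j=0$, and so
\begin{equation}\label{eq:fh}
\|\f\|_1=\Big|\sum_jh_j\Big|\leq\|\h\|_1\leq2\ell .
\end{equation}
The word $\bu'$ differs from $\x'$ in at most $2\ell$ places, so its runs are shorter than $(2\ell+1)(\rho+1)$. Between consecutive nonzero entries of $\f$ we have $u'_j=c$. Hence $\f$ is supported on an interval of length at most $g$.

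The norm $\|\e\|_1$ is even and at most $4\ell$, and Lemma~\ref{lem:convex} gives $\sum_jje_j=0$. If $\|\e\|_1\leq4\ell-2$, then $\e=\boldsymbol0$ by Claim~\ref{cl:newton} with the prime $P$. Otherwise equality holds throughout (\ref{eq:fh}), so $\h$ or $-\h$ is a sum of $2\ell$ standard basis vectors. Lemma~\ref{lem:convex}, applied to $\pm\e$ with $\e^{(1)}=\pm\f$, confines the support of $\e$ to an interval of length $(2\ell+2)g<P'$. Claim~\ref{cl:newton} with the prime $P'$ again gives $\e=\boldsymbol0$. Thus $\x=\x'$.
\end{IEEEproof}

The run constraint excludes a fraction of at most $n2^{-\rho}\leq1/2$ of all words. There are $2\ell-1$ residues modulo $P=O(n)$, and $P'=O(\log n)$. Adding the cost of $\Phi$ gives the next result.

\begin{corollary}\label{cor:TD}
For every fixed $\ell\geq1$, there exist $\ell$-TD codes with at most $2\ell\log n+O(\sqrt{\log n})$ bits of redundancy.
\end{corollary}

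\section{Codes for Correcting a Block of Deletions of Arbitrary Length}\label{sec:burst}

In this section $q=2$ and $2\leq b\leq n$, and all implied constants are absolute. As in~\cite{LP}, we locate the deletion through a VT-type constraint on a set of markers. A fixed pattern of length $2b$ would occur only about once in $2^{2b}$ positions. We therefore select the markers by a local rule, as in Krieger's marker lemma~\cite{Krieger} and in deterministic symmetry breaking~\cite{CV,Linial}.

\textbf{Part 1. Selecting the markers.} For distinct $\x,\x'\in\{0,1\}^n$, let $\alpha$ and $\beta$ denote the first and the last position in which they differ.

\begin{claim}\label{cl:markers}
There are an integer $\rho$ with $6b\leq\rho\leq b^{O(1)}$ and sets $M(\x)\subseteq[n+4b]$, for $\x\in\{0,1\}^n$, with the following properties.
\begin{enumerate}
\item Distinct elements of $M(\x)$ are more than $2b$ apart.
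\item Whether $i\in M(\x)$ is a fixed function of the string $\x_{[i-\rho,i+\rho]}$.
\item If $\x\neq\x'$, then each of $\alpha,\beta$ is within distance $\rho$ of an element of $M(\x)\cup M(\x')$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Call $i$ \emph{active} if its label $\x_{[i-4b,i]}$ has no period in $[2b]$. All active positions lie in $[n+4b]$. Join two active positions if their distance is at most $2b$. Their labels then differ, since otherwise that distance would be a period. Color this graph by Claim~\ref{cl:color}, using $K=b^{O(1)}$ colors. Go through the colors in a fixed order, and put a position into $M(\x)$ if none of its neighbors is there already. This gives 1). The activity and color of $i$ depend only on $\x_{[i-6b,i+2b]}$, so 2) holds with $\rho=2b(K+3)$.

If $\alpha$ were inactive in both words, with periods $s$ and $s'$, we would have
$$x_\alpha=x_{\alpha-s}=x'_{\alpha-s}=x'_{\alpha-s-s'}=x_{\alpha-s-s'}=x_{\alpha-s'}=x'_{\alpha-s'}=x'_\alpha ,$$
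which is false. By the mirror argument, $\beta+4b$ is active in one of the words. Every active position is within $2b$ of a marker, and 3) follows.
\end{IEEEproof}

\textbf{Part 2. Bounding the number of affected markers.} Set $\kappa=100\rho^2$. Call two distinct words a \emph{conflicting pair} if they yield the same word after deletion of a block of some length $t\in[b]$, and if they agree on the syndromes
\begin{equation}\label{eq:burst1}
\sum_{i\equiv j\bmod b}x_i\bmod2\quad(j\in[b]),\qquad|M(\x)|\bmod8\rho,\qquad\sum_{i\in M(\x)}i\bmod\kappa n .
\end{equation}
If the blocks deleted from $\x$ and $\x'$ start at $p\leq p'$, respectively, then $p\leq\alpha\leq\beta<p'+t$, and so
\begin{equation}\label{eq:shift}
x_i=x'_{i-t}\qquad\text{for }\alpha+t\leq i\leq\beta .
\end{equation}

\begin{lemma}\label{lem:few}
Let $\x,\x'$ be a conflicting pair, and let $Z=[\alpha-\rho,\beta+\rho]$. The sets $M(\x)$ and $M(\x')$ agree outside $Z$. They have the same number of elements in $Z$, and this number is at most $\kappa$. Moreover, each of $\alpha,\beta$ is within distance $\kappa$ of both $M(\x)\cap Z$ and $M(\x')\cap Z$.
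\end{lemma}
\begin{IEEEproof}
The first assertion follows from Claim~\ref{cl:markers}. If the two sets have equally many elements in $Z$ and $|Z|\leq\kappa$, then the remaining assertions follow from part 3) of that claim. Writing $D=\beta-\alpha$, this settles the case $D\leq4\rho$, in which $|Z|<8\rho$.

Let $D>4\rho$, and assume (\ref{eq:shift}) by symmetry. Put $Y=(\alpha+2\rho,\beta-2\rho)$. The markers of $\x$ in $Y$, moved left by $t$, are exactly the markers of $\x'$ in $Y-t$. Their number $\mu$ is at most $D/(2b)+1$. Each of $Z\setminus Y$ and $Z\setminus(Y-t)$ has $6\rho+2$ elements. Each consists of a left part within distance $3\rho$ of $\alpha$ and a right part within distance $3\rho$ of $\beta$, both of length at most $4\rho$.

By the second syndrome in (\ref{eq:burst1}), the words therefore have equally many markers in $Z$. So if $\x$ has $\Delta$ more markers than $\x'$ in the left part, it has $\Delta$ fewer in the right part, and
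$$\sum_{i\in M(\x)}i-\sum_{i\in M(\x')}i=t\mu-\Delta D+\theta,\qquad|\Delta|\leq4\rho,\quad|\theta|\leq48\rho^2 .$$
This quantity is smaller than $\kappa n$ in absolute value, so it is zero.

If $\Delta\neq0$, then $D\leq D/2+b+48\rho^2$, which gives $|Z|\leq\kappa$, and we are done. If $\Delta=0$, then $\mu\leq48\rho^2$, so each word has at most $\kappa$ markers in $Z$. By part 3) of Claim~\ref{cl:markers}, one of the words has a marker in its left part, and since $\Delta=0$, so does the other. The same holds for the right parts.
\end{IEEEproof}

\textbf{Part 3. Separating the conflicting pairs.} We now add up colors of segments in two staggered partitions, a device also used in~\cite{YGburst}. For $\sigma\in\{0,\kappa\}$, cut $[1-\rho,n+\rho]$ immediately before the $k$-th smallest marker of $\x$, for every $k\equiv\sigma\bmod2\kappa$. The \emph{record} of a resulting segment $I=[i,j]$ is the pair $(I,\x_{[i-\rho,j+\rho]})$. It determines $M(\x)\cap I$, a set of at most $2\kappa$ elements. Join two records if they have the same segment $I$ and come from the two words of a conflicting pair with $Z\subseteq I$.

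\begin{claim}\label{cl:degree}
The graph of records has maximum degree at most $2b\,(2\kappa(2\kappa+1))^2$.
\end{claim}
\begin{IEEEproof}
Fix the record of $\x$. By Lemma~\ref{lem:few}, each of $\alpha,\beta$ has at most $2\kappa(2\kappa+1)$ possible values. There are $2b$ ways to choose $t$ and the word whose deletion comes first. Given these data, (\ref{eq:shift}) or its counterpart with the words exchanged determines $\x'_{[\alpha,\beta]}$, apart from at most $t$ consecutive symbols. These lie in distinct residue classes modulo $b$. They are determined as well, because $\x_{[\alpha,\beta]}$ and $\x'_{[\alpha,\beta]}$ have the same parity in every class.
\end{IEEEproof}

Fix a proper coloring $\psi$ of this finite graph by the elements of $\Z_N$, where $N=b^{O(1)}$. The code $\cC_D(n,b)$ is obtained by prescribing the syndromes (\ref{eq:burst1}) and, for each $\sigma$, the sum of $\psi$ over the records of the corresponding partition.

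\begin{theorem}
The code $\cC_D(n,b)$ corrects one block of at most $b$ deletions.
\end{theorem}
\begin{IEEEproof}
Otherwise the code contains a conflicting pair. By Lemma~\ref{lem:few}, the markers in $Z$ have the same ranks in both words, and at most one of these ranks is a multiple of $\kappa$. For some $\sigma$, then, both words are cut at the same places and $Z$ lies in a single segment. The two records of this segment are adjacent. All other records coincide, as they do not involve $[\alpha,\beta]$. The two sums of colors therefore differ, a contradiction.
\end{IEEEproof}

The syndromes cost $b+\log(8\rho)+\log(\kappa n)+2\log N$ bits in total.

\begin{corollary}\label{cor:burst}
For all $2\leq b\leq n$, there exists a binary code of length $n$ that corrects one block of at most $b$ deletions and has at most $\log n+b+O(\log b)$ bits of redundancy.
\end{corollary}

For $n\geq3b$, this is within $O(\log b)$ of the lower bound of~\cite{Schoeny}.

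\section{Codes for Correcting a Block Deletion and an Adjacent Block Transposition}\label{sec:main}

We now prove the main result. Throughout the section $q\geq2$ and $b\geq1$ are fixed, implied constants may depend on them, and $n$ is sufficiently large. The construction rests on three ideas.
\begin{enumerate}
\item We take the VT sums of the occurrences of many different patterns. As in the work of Brakensiek, Guruswami and Zbarsky~\cite{BGZ}, the edits create or destroy occurrences of only a few of them. Under a balancing constraint, which generalizes the one in~\cite{GYM}, all the other sums move by nearly the same amount.
\item Storing even one of these sums would cost about $\log n$ bits. We store only a few short residues of each rounded sum, and the residues of different patterns jointly detect their common movement. This locates the shifting edit.
\item Two confusable words then differ in at most three short intervals, and Lemma~\ref{lem:convex} separates them.
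\end{enumerate}

We first describe how the received word is aligned with the transmitted one.

\begin{claim}\label{cl:align}
Let $\x\in\Sigma^n$, $\y\in\cB_{S\land N,b}(\x)$ and $t=n-|\y|$. There is an interval $J$ of length at most $2b$ with the following property. If $t=0$, then $x_i=y_i$ for all $i\notin J$. If $t\neq0$, then for some $p\in[n+1]$ and all integers $i\notin J$,
$$x_i=y_i\ \text{ if }i<p,\qquad x_i=y_{i-t}\ \text{ if }i\geq p+b .$$
\end{claim}
\begin{IEEEproof}
A shifting edit occurred if and only if $t\neq0$; let $p$ be its starting position. Let $J_0$ be the interval, possibly empty, on which the neutral edit acted. If no shifting edit preceded the neutral one, take $J=J_0$. Otherwise let $J$ be the shortest interval containing $J_0\cup(J_0+t)$, and note that $|t|\leq b$.
\end{IEEEproof}

If $\y$ also lies in $\cB_{S\land N,b}(\x')$, where $\x'\in\Sigma^n$, then $t$ is the same for both words. We write $p'$ and $J'$ for the data that the claim assigns to $\x'$.

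\textbf{Part 1. Patterns and the balancing constraint.} Let $m=\lceil\log\log n\rceil+1$. The \emph{patterns} $\w_1,\w_2,\ldots$ are the $2^{m-1}\geq\log n$ words
$$1^m\,0\,\bv\,0,\qquad\bv\in\{0,1\}^{m-1},$$
of length $L=2m+1$. A pattern ends in $0$ and contains $1^m$ only as its prefix. Hence any two distinct occurrences of patterns in a word are disjoint. Let $A_k(\x)\subseteq[n]$ be the set of starting positions of $\w_k$ in the zero-extended word $\x$, and put
$$Q=q^L,\qquad W=(bQ)^{12},\qquad V_k(\x)=Q\sum_{i\in A_k(\x)}i .$$
Both $Q$ and $W$ are $(\log n)^{O(1)}$. Let $Bal(n)$ be the set of words $\x\in\Sigma^n$ such that
\begin{equation}\label{eq:bal}
\Big|\,|A_k(\x)\cap I|-\frac{|I|}{Q}\Big|\leq|I|^{2/3}
\end{equation}
for every $k$ and every interval $I\subseteq[n]$ of length at least $W$. The next claim is proved in the Appendix.

\begin{claim}\label{cl:bal}
$|Bal(n)|\geq q^n/2$.
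\end{claim}

\begin{lemma}\label{lem:move}
Let $\x\in Bal(n)$, $\x'\in\Sigma^n$ and $\y\in\cB_{S\land N,b}(\x)\cap\cB_{S\land N,b}(\x')$. Suppose that $t\neq0$ and $p'-p\geq W$, and let $T=t(p'-p)$. Then all but at most $20b$ indices $k$ satisfy
\begin{equation}\label{eq:move}
|V_k(\x)-V_k(\x')-T|\leq|T|^{3/4}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Define
$$X=\big((-\infty,p)\cup[p'+b,\infty)\big)\setminus(J\cup J'),\qquad Y=[p+2b,p'-b)\setminus\big(J\cup(J'+t)\big).$$
By Claim~\ref{cl:align}, $x_i=x'_i$ for $i\in X$, and $x_i=y_{i-t}=x'_{i-t}$ for $i\in Y$. The sets $E=\Z\setminus(X\cup Y)$ and $E'=\Z\setminus(X\cup(Y-t))$ satisfy
\begin{align*}
E&\subseteq[p,p+2b)\cup[p'-b,p'+b)\cup J\cup J'\cup(J'+t),\\
E'&\subseteq[p,p+2b-t)\cup[p'-b-t,p'+b)\cup J\cup J'\cup(J-t),
\end{align*}
so each has at most $10b$ elements. Discard the index $k$ if an occurrence of $\w_k$ in $\x$ meets $E$, or if an occurrence in $\x'$ meets $E'$. Since occurrences are disjoint, at most $20b$ indices are discarded.

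Let $k$ be any other index. Both $Y$ and $Y-t$ lie in $[p+b,p')$, so they are disjoint from $X$ and contain no neighbor of an element of $X$. Each occurrence of $\w_k$ in $\x$ therefore lies entirely in $X$ or entirely in $Y$. Likewise, each occurrence in $\x'$ lies entirely in $X$ or entirely in $Y-t$. The occurrences in $X$ are the same in both words, and the others correspond under the shift by $t$. The occurrences in $\x$ that lie in $Y$ are exactly those starting in $[p,p')$. Hence
$$V_k(\x)-V_k(\x')=tQ\,|A_k(\x)\cap[p,p')| .$$
Put $D=p'-p\geq(bQ)^{12}$. By (\ref{eq:bal}), the right-hand side differs from $T=tD$ by at most $bQD^{2/3}\leq D^{3/4}\leq|T|^{3/4}$.
\end{IEEEproof}

\textbf{Part 2. Locating the shifting edit.} By (\ref{eq:move}), most of the differences $V_k(\x)-V_k(\x')$ share about the leading quarter of their digits. We detect these digits with a redundant residue code~\cite{GRS}, whose moduli have a common factor that absorbs rounding errors, as in robust Chinese remaindering~\cite{WX}. The size of $T$ is unknown, so we use one such code for each of several scales. The costs of the scales form a telescoping sum.

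Let $a_0=\lceil\log(bn)\rceil$ and $a_j=\lceil3a_{j-1}/4\rceil+1$, stopping at the first index $h$ with $a_h\leq7$. Since $a_j-7\leq\frac34(a_{j-1}-7)$, the sequence is strictly decreasing and $h=O(\log\log n)$. For $j\in[h]$, define
$$\lambda=\Big\lceil\sqrt{\frac{\log n}{\log\log n}}\,\Big\rceil,\qquad S_j=2^{a_j-1},\qquad K_j=20b+\Big\lceil\frac{a_{j-1}-a_j}{\lambda}\Big\rceil .$$
Let $P_1<P_2<\cdots$ be the primes between $2^\lambda$ and $2^{\lambda+1}$. For large $n$ there are at least $\log n$ of them, and $K_j\leq\log n$. The \emph{locating syndrome} is
$$Loc(\x)=\Big(\big\lfloor V_k(\x)/S_j\big\rfloor\bmod4P_k\ :\ j\in[h],\ k\in[K_j]\Big).$$
Its cost is at most
\begin{equation}\label{eq:cost}
(\lambda+3)\sum_{j=1}^hK_j\leq(\lambda+3)\Big(\frac{a_0}{\lambda}+(20b+1)h\Big)=\log n+O\big(\sqrt{\log n\log\log n}\big).
\end{equation}

\begin{lemma}\label{lem:locate}
Let $\x,\x'\in Bal(n)$ satisfy $Loc(\x)=Loc(\x')$, and let $\y\in\cB_{S\land N,b}(\x)\cap\cB_{S\land N,b}(\x')$ with $t\neq0$. Then $|p'-p|<W$.
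\end{lemma}
\begin{IEEEproof}
Suppose not. By symmetry we may assume that $p'-p\geq W$, and we let $T=t(p'-p)$. As $2^7<W\leq|T|\leq bn$, there is a $j\in[h]$ with $2^{a_j}<|T|\leq2^{a_{j-1}}$. Put $U=2^{a_{j-1}-a_j}$. Then
$$|T|^{3/4}\leq S_j\qquad\text{and}\qquad2<|T|/S_j\leq2U .$$
By Lemma~\ref{lem:move}, at least $K_j-20b\geq1$ indices $k\in[K_j]$ satisfy (\ref{eq:move}). For each of them, the integer
$$d_k=\lfloor V_k(\x)/S_j\rfloor-\lfloor V_k(\x')/S_j\rfloor$$
is a multiple of $4P_k$ and satisfies $|d_k-T/S_j|<2$. At most one multiple of $4$ satisfies this inequality. So all these $d_k$ equal a single integer $d$, and $0<|d|<2U+2\leq4U$. On the other hand, $d/4$ is divisible by at least $K_j-20b$ distinct primes exceeding $2^\lambda$. This gives $|d|>4\cdot2^{\lambda(K_j-20b)}\geq4U$, a contradiction.
\end{IEEEproof}

\textbf{Part 3. Detecting differences in three short intervals.} Let $\Lambda=W+2b$. For $j\in[n]$, let $\x^{[j]}=\x_{((j-1)\Lambda,j\Lambda]}$ be the $j$-th \emph{segment} of the zero-extended word $\x$. Join two distinct words in $\Sigma^\Lambda$ if they have a common subsequence of length $\Lambda-12b$. This graph has maximum degree at most $(q\Lambda^2)^{12b}$. Labeling each word by its value in base $q$, we obtain from Claim~\ref{cl:color} a proper coloring $\chi:\Sigma^\Lambda\to[0,C-1]$ with $C=(\log n)^{O(1)}$. Define $\z(\x)\in\Z^n$ and the \emph{segment syndrome} by
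$$z_j(\x)=C^{\,j\bmod24}\,\chi(\x^{[j]}),\qquad Seg(\x)=\Phi_{3,6,H}(\z(\x)),\qquad H=6C^{24}.$$
Since $\log H=O(\log\log n)$, this syndrome also costs $\log n+O(\sqrt{\log n\log\log n})$ bits.

\begin{lemma}\label{lem:three}
Suppose that $\x'\in\Sigma^n$ is obtained from $\x\in\Sigma^n$ by at most four $b$-edits, and that the two words agree outside the union of three intervals of length at most $\Lambda$. If $Seg(\x)=Seg(\x')$, then $\x=\x'$.
\end{lemma}
\begin{IEEEproof}
The edits remove at most $4b$ symbols of the zero-extended word $\x$, and they move every other symbol by at most $4b$ positions. Drop from $\x^{[j]}$ the removed symbols, the first $4b$ symbols and the last $4b$ symbols. What remains is a subsequence of $\x'^{[j]}$. Corresponding segments are therefore equal or adjacent.

Let $\e=\z(\x)-\z(\x')$. Then $e_j=\delta_jC^{\,j\bmod24}$ with $|\delta_j|\leq C-1$, and $\delta_j\neq0$ exactly when the $j$-th segments differ. Among $24$ consecutive indices the exponents are distinct, so the nonzero term with the largest exponent outweighs all the others together. Thus:
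\begin{center}
$(*)$\quad if $\e$ is not identically zero on an interval of length at most $24$, its sum over that interval is nonzero.
\end{center}

Suppose that $\x\neq\x'$, so that $\e\neq\boldsymbol0$. Each of the three intervals meets at most two consecutive segments. Hence $\|\e\|_1\leq H$, and the support of $\e$ splits into at most three maximal intervals, each of length at most $6$. By $(*)$, the sums of $\e$ over these intervals are nonzero. After replacing $\e$ by $-\e$ if necessary, at most one of these sums is negative. Since $\Phi_{3,6,H}(\e)=0$, Lemma~\ref{lem:convex} applies to the restrictions of $\e$ to these intervals. It shows that $\e$ has sum zero and is supported on an interval of length $24$. This contradicts $(*)$.
\end{IEEEproof}

\textbf{Part 4. Assembling the code.} For syndrome values $\boldsymbol a$ and $\boldsymbol c$, define
$$\cC_{S\land N,b}(n,\boldsymbol a,\boldsymbol c)=\{\x\in Bal(n):Loc(\x)=\boldsymbol a,\ Seg(\x)=\boldsymbol c\}.$$

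\begin{theorem}\label{th:main}
Every $\x\in\cC_{S\land N,b}(n,\boldsymbol a,\boldsymbol c)$ is uniquely determined by any $\y\in\cB_{S\land N,b}(\x)$, and can be recovered from it in time polynomial in $n$.
\end{theorem}
\begin{IEEEproof}
Let $\x'$ be a codeword with $\y\in\cB_{S\land N,b}(\x')$. The inverse of a $b$-edit is a $b$-edit of the same kind, so $\x'$ is obtained from $\x$ by at most four $b$-edits. If $t=0$, then by Claim~\ref{cl:align} the two words agree outside $J\cup J'$. If $t\neq0$, assume by symmetry that $p\leq p'$. The words then agree outside $[p,p'+b)\cup J\cup J'$, and Lemma~\ref{lem:locate} gives $p'-p<W$. In both cases Lemma~\ref{lem:three} yields $\x=\x'$.

The decoder lists the $O(n^2)$ words of length $n$ in $\cB_{S\land N,b}(\y)$ and tests each for membership in the code. Condition (\ref{eq:bal}) and both syndromes can be evaluated in polynomial time. In particular, a value of $\chi$ is found by examining $(\log n)^{O(1)}$ neighbors and primes.
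\end{IEEEproof}

\begin{corollary}\label{cor:main}
For all fixed $q\geq2$ and $b\geq1$, there exist $q$-ary codes of length $n$ that correct one shifting and one neutral $b$-edit and have at most
$$2\log n+O\big(\sqrt{\log n\log\log n}\big)$$
bits of redundancy. In particular, the optimal redundancy is $(2+o(1))\log n$ for one block deletion and one adjacent block transposition with blocks of length at most $b$. The same holds for one deletion and one substitution.
\end{corollary}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:main} by averaging over $\boldsymbol a$ and $\boldsymbol c$, using Claim~\ref{cl:bal}, (\ref{eq:cost}) and the cost of $Seg$. The two special cases use edits of length $2b$ and $1$, respectively. Conversely, $2\log n-O(1)$ bits are needed to correct one deletion together with one adjacent transposition~\cite{YGbound} or with one substitution~\cite{Smagloy,YGbound}.
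\end{IEEEproof}

\section{Conclusion}

We determined the leading term of the redundancy needed to correct a block deletion together with an adjacent block transposition, and we sharpened the bounds for two related problems. The table below compares the results with earlier work.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Errors & Earlier redundancy & This paper & Lower bound\\\hline
A deletion and $\ell\geq2$ transpositions & $(2\ell+1)\log n+O(1)$~\cite{GYM} & $(2\ell+o(1))\log n$, Cor.~\ref{cor:TD} & $(\ell+1)\log n-O(1)$~\cite{YGbound}\\
A block of at most $b$ deletions & $\log n+O_b(1)$, $b$ fixed~\cite{YGburst} & $\log n+b+O(\log b)$, Cor.~\ref{cor:burst} & $\log(n-2b+1)+b-1$~\cite{Schoeny}\\
A block deletion and transposition & $(3+o(1))\log n$~\cite{EnGad} & $(2+o(1))\log n$, Cor.~\ref{cor:main} & $2\log n-O(1)$~\cite{YGbound}
\end{tabular}
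\end{center}

Several questions are left open. The syndrome values are chosen by averaging, and we have not given efficient encoders. The coloring $\psi$ of Section~\ref{sec:burst} is not claimed to be efficiently computable. For $\ell\geq2$, the optimal coefficient for $\ell$-TD codes is only known to lie between $\ell+1$ and $2\ell$. Finally, Lemma~\ref{lem:move} relies on there being a single shifted region, so the method does not cover two deletions, for which the coefficient $3$ of~\cite{EnGad} is not improved here.

\begin{thebibliography}{99}
\bibitem{Behrend} F. A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 32, 1946.
\bibitem{BGZ} J. Brakensiek, V. Guruswami, and S. Zbarsky, ``Efficient low-redundancy codes for correcting multiple deletions,'' arXiv:1507.06175.
\bibitem{Bui} Q. D. Bui, S. Wang, M. Hagiwara, and V. K. Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' arXiv:2610.15631.
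\bibitem{CV} R. Cole and U. Vishkin, ``Deterministic coin tossing with applications to optimal parallel list ranking,'' \emph{Inform. Control}, vol. 70, 1986.
\bibitem{EnGad} E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493.
\bibitem{GSY} R. Gabrys, S. Singhvi, and E. Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023.
\bibitem{GYM} R. Gabrys, E. Yaakobi, and O. Milenkovic, ``Codes in the Damerau distance for deletion and adjacent transposition correction,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1601.06885.
\bibitem{GRS} O. Goldreich, D. Ron, and M. Sudan, ``Chinese remaindering with errors,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{Krieger} W. Krieger, ``On the subsystems of topological Markov chains,'' \emph{Ergodic Theory Dynam. Systems}, vol. 2, 1982.
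\bibitem{LP} A. Lenz and N. Polyanskii, ``Optimal codes correcting a burst of deletions of variable length,'' in \emph{Proc. IEEE ISIT}, 2020; arXiv:2001.06641.
\bibitem{Linial} N. Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J. Comput.}, vol. 21, 1992.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, 1989.
\bibitem{Schoeny} C. Schoeny, A. Wachter-Zeh, R. Gabrys, and E. Yaakobi, ``Codes correcting a burst of deletions or insertions,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017; arXiv:1602.06820.
\bibitem{SGB} J. Sima, R. Gabrys, and J. Bruck, ``Syndrome compression for optimal redundancy codes,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{Smagloy} I. Smagloy, L. Welter, A. Wachter-Zeh, and E. Yaakobi, ``Single-deletion single-substitution correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{WVT} S. Wang, V. K. Vu, and V. Y. F. Tan, ``Codes for correcting asymmetric adjacent transpositions and deletions,'' arXiv:2301.11680.
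\bibitem{WX} W. Wang and X.-G. Xia, ``A closed-form robust Chinese remainder theorem and its performance analysis,'' \emph{IEEE Trans. Signal Process.}, vol. 58, 2010.
\bibitem{XC} H. Xie and Z. Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835.
\bibitem{YGbound} Z. Ye and G. Ge, ``On the maximum size of codes under the Damerau--Levenshtein metric,'' arXiv:2507.04806.
\bibitem{YGburst} Z. Ye and G. Ge, ``Substring edit correcting codes and optimal single burst-deletion correcting codes,'' arXiv:2610.05696.
\bibitem{Yek} S. Yekhanin, codes correcting two substitutions with redundancy $2\log_qn+O(\sqrt{\log n})$, 2026, as reported in~\cite[Section~1]{XC}.
\end{thebibliography}

\appendices
\section{Proof of Claim~\ref{cl:bal}}

McDiarmid's inequality~\cite{McD} states the following. If a function of $N$ independent variables changes by at most one whenever a single variable changes, then it deviates from its mean by at least $u$ with probability at most $2\exp(-2u^2/N)$.

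Let $\x$ be uniform in $\Sigma^n$, and fix $k$ and an interval $I\subseteq[n]$ with $|I|\geq W$. The count $|A_k(\x)\cap I|$ depends on at most $|I|+L\leq2|I|$ symbols. Because occurrences are disjoint, changing one symbol destroys at most one occurrence and creates at most one, so the count changes by at most one. Every position up to $n-L+1$ starts an occurrence with probability $1/Q$. The mean of the count is therefore within $L\leq|I|^{2/3}/2$ of $|I|/Q$. Taking $u=|I|^{2/3}/2$ and using $W\geq Q^{12}\geq(\log n)^{24}$, we find that (\ref{eq:bal}) fails with probability at most
$$2\exp\big(-|I|^{1/3}/4\big)\leq2\exp\big(-(\log n)^8/4\big).$$
There are at most $n^3$ pairs $(k,I)$. For large $n$, the probability that (\ref{eq:bal}) fails for any of them is thus less than $1/2$.

\end{document}
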